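# Control and Tracking of Unstable Orbits without Feedback: The Classical and Quantum Diamagnetic Kepler Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every periodic orbit of the diamagnetic Kepler problem with angular momentum $L=0$, apart from the two straight ones, can be given any prescribed monodromy matrix by a periodic modulation of the field strength. If the orbit misses the nucleus, a Rydberg wave packet can thereby be held on it, without measurement, for longer than any power of $1/\hbar$, and can be carried along a branch of orbits. Weak modulations, and for $L\neq0$ modulations of any fixed amplitude, cannot hold a packet on a hyperbolic orbit beyond the Ehrenfest time.

---

A hydrogen atom in a uniform magnetic field, the diamagnetic Kepler problem (DKP), is a standard testing ground for classical and quantum chaos [1]. Pourbohloul and Dubé [2] numerically stabilized several of its unstable periodic orbits by feedback on the scaled energy, and followed an orbit as that energy was varied. They asked whether such control by an external parameter extends to Rydberg wave packets. This letter answers the question for hyperbolic orbits that miss the nucleus, with a bounded field strength as the only control. A packet can be held in an arbitrarily thin tube around such an orbit beyond the Ehrenfest time if and only if the orbit has $L=0$. Even then, the modulation cannot be weak.

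The scheme of [2] is that of Ott, Grebogi and Yorke (OGY) [3], in its area-preserving form [4]. It reads the state at every return, which would disturb a quantum system. Known measurement-free schemes use additional couplings. Microwaves create nondispersive packets in resonance islands [5], and have been found numerically to stabilize an orbit of collinear helium [6]. Closest to our aim, Tomsovic, Urbina and Richter [7] guide a packet along a chaotic trajectory by inserting unitary maps, centered on the packet, that undo its spreading. Here that effect is obtained from one uniform field, with errors bounded to all orders in $\hbar$. Pulsed fields are known to squeeze a free charge [8], and Lemma 1 below adapts this idea and a scaling argument found in [9]. Control on the symplectic group has been established for oscillator networks with recurrent free motion [10], and for small changes of a monodromy matrix by specially shaped potentials [11].

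We scale the variables with the nominal field $\gamma_0$ (in atomic units), so that the effective Planck constant is $\hbar=\gamma_0^{1/3}$. The symmetric gauge accounts for the induced electric field, and a rotating frame removes the term linear in the field. This leaves

$$H=\tfrac12p^2-\frac1r+\tfrac12b(t)\rho^2,\qquad \rho^2=x^2+y^2, \tag{1}$$

where $b=\gamma(t)^2/4\gamma_0^2$ has the nominal value $b_0=1/4$. The angular momentum $L$ about the axis is conserved. We take $b$ positive and piecewise $C^1$, so the quantum Hamiltonian has a fixed domain and a unitary propagator $U(t,t')$ [12]. At fixed scaled energy $\epsilon<0$, the principal quantum number is proportional to $1/\hbar$.

For $L=0$, the case treated in [2], the motion lies in a plane through the axis:

$$\ddot x=-(b+r^{-3})x,\qquad \ddot z=-r^{-3}z. \tag{2}$$

We write $w=(x,p_x,z,p_z)$ and $\omega=dx\wedge dp_x+dz\wedge dp_z$. Collisions are continued in semi-parabolic coordinates, so the flow between two noncollision times is smooth and symplectic. The orbits with $x\equiv0$ or $z\equiv0$ are called *straight*.

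Four obstacles have to be overcome. First, the field only focuses, and it acts on only one degree of freedom. Second, the orbit must survive exactly while all ten parameters of its monodromy matrix are changed. Third, the azimuthal direction remains neutral whatever $b$ does, so the usual theory of packets on elliptic orbits does not apply directly. Fourth, an impossibility proof must cover modulations that are not small perturbations. We take these in turn.

Consider first the system

$$\dot X=P,\qquad \dot P=-k(t)X+F_1(t,X,y),\qquad \dot y=F_2(t,X,y), \tag{3}$$

where $y$ stands for any further variables and $F_1,F_2$ are smooth.

**Lemma 1.** *Let $g\in SL(2,\mathbb R)$. There are positive, piecewise constant pulses $k$, starting at a given time, whose durations tend to zero and whose flows tend to $(X,P,y)\mapsto(g(X,P),y)$ in $C^1$ on compact sets. During the pulse, $|X|\le\max(|X_{\rm in}|,|X_{\rm out}|)+o(1)$. Locally in $g$, the heights and switching times are continuous in $g$ and the convergence is uniform.*

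*Proof.* Suppose first that $F_1=F_2=0$. The value $k=1$ produces rotations. Three quarters of a period at $k=\Omega^2$, followed by a quarter period at $k=\Omega'^2$, produces ${\rm diag}(\Omega/\Omega',\Omega'/\Omega)$. By the singular value decomposition, some positive piecewise constant $k_0$ therefore produces $g$. This decomposition is locally smooth away from $SO(2)$. Near $SO(2)$ we first split off a fixed diagonal factor.

Put $D={\rm diag}(1/\Lambda,\Lambda)$ with $\Lambda\to\infty$. Apply $D$, using $(\Omega,\Omega')=(\Lambda^2,\Lambda^3)$. Next run $\Lambda^4k_0(\Lambda^2t)$, which produces $DgD^{-1}$. Finally apply $D^{-1}$, using $(\Lambda^3,\Lambda^2)$. The result is exactly $g$, in time $O(\Lambda^{-2})$. Up to $O(1/\Lambda)$, the coordinate $X$ is a cosine times $X_{\rm in}$ on the first constant piece, a sine times $X_{\rm out}$ on the last, and zero in between. In particular, the first row $(S_{11},S_{12})$ of the propagator $S(t)$ is uniformly bounded.

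In the general case set $(X,P)=S(t)(\bar X,\bar P)$. Then

$$\frac{d}{dt}(\bar X,\bar P,y)=(-S_{12}F_1,\;S_{11}F_1,\;F_2),\qquad X=S_{11}\bar X+S_{12}\bar P .$$

The right side and its derivatives are bounded on compact sets, uniformly in $\Lambda$. Its flow is therefore the identity up to $O(\Lambda^{-2})$ in $C^1$. ∎

The maps of Lemma 1 that fix a given point with $(X,P)\neq0$ are transvections,

$$\mathcal T_u(k)\,w=w+k\,\omega(u,w)\,u .$$

Given a smooth curve $v(t)$ in $\mathbb R^4$ and an open interval $J$, let $\mathcal R(J)$ be the set of time-ordered products $\mathcal T_{v(t_N)}(k_N)\cdots\mathcal T_{v(t_1)}(k_1)$, with $t_1<\dots<t_N$ in $J$ and real $k_j$.

**Lemma 2.** *Suppose that on $J$ we have $\omega(v,\dot v)\ne0$, and that $v$ and its first three derivatives are linearly independent. Then every $S\in Sp(4,\mathbb R)$ is a product in $\mathcal R(J)$ whose derivative with respect to ten of the $k_j$ is invertible.*

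*Proof.* Call a smooth curve $u$ *available* if $\mathcal T_{u(t)}(k)$ lies in the closure of $\mathcal R(J')$ for every $k$, every $t$ in its domain and every open interval $J'\ni t$. The curve $v$ is available. Time-ordered products of available transvections, with times in $J'$, also lie in that closure. So do their limits, among them the propagators of

$$\dot w=\kappa(t)\,\omega(u,w)\,u \tag{4}$$

for available $u$ and piecewise constant $\kappa$.

We claim that if $u$ is available and $\omega(u,\dot u)\neq0$, then every smooth curve in $E(t)={\rm span}(u,\dot u)$ is available. Rescale $u$ so that $\omega(u,\dot u)=\pm1$, and choose a smooth basis $n_1,n_2$ of the symplectic complement of $E$. Use the coordinates

$$X=\omega(u,w),\qquad P=\omega(\dot u,w),\qquad y_i=\omega(n_i,w).$$

The vectors $\ddot u$ and $\dot n_i$ are $\omega$-orthogonal to $u$, so they are combinations of $u,n_1,n_2$. Hence (4) takes the form (3) with $k=\pm\kappa$. Lemma 1 now yields, as a limit, every map that fixes $y$ and acts on $(X,P)$ by an element of $SL(2,\mathbb R)$. These include all transvections along vectors of $E(t)$, which proves the claim.

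Fix $t_0\in J'$, and put $u_0=v$ and $u_{j+1}=\dot u_j+C_j(t-t_0)u_j$ with constants $C_j$. At $t_0$,

$$\omega(u_{j+1},\dot u_{j+1})=\omega(\dot u_j,\ddot u_j)-C_j\,\omega(u_j,\dot u_j),$$

and we choose the $C_j$ successively to make this nonzero. By the claim, $u_0,\dots,u_3$ are available near $t_0$. They form a basis, and $\omega(u_j,u_{j+1})\ne0$. Letting all the times in a product tend to $t_0$, we see that the closure of $\mathcal R(J')$ contains the closed group $\Gamma$ generated by the transvections along the $u_j(t_0)$.

The set $\mathcal A$ of vectors whose transvections all lie in $\Gamma$ is closed and $\Gamma$-invariant. If it contains a subspace $V$ and a vector $u$ with $\omega(u,V)\ne0$, it contains $V+\mathbb Ru$, in which the union of the $\mathcal T_u(k)V$ is dense. By induction $\mathcal A=\mathbb R^4$. Transvections generate the symplectic group, so $\mathcal R(J')$ is dense for every $J'\subset J$.

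Finally take $t_1<\dots<t_{10}$ in $J$ and $g_j\in\mathcal R((t_j,t_{j+1}))$, and form

$$\mathcal T_{v(t_{10})}(k_{10})\,g_9\cdots g_1\,\mathcal T_{v(t_1)}(k_1).$$

Its left logarithmic derivatives at $k=0$ are $\omega(a_j,\cdot)a_j$, with $a_j=(g_{j-1}\cdots g_1)^{-1}v(t_j)$. Maps of this form span the ten-dimensional Lie algebra. By density, $a_2,\dots,a_{10}$ can be placed near any prescribed nonzero vectors, so the ten derivatives can be made independent. For small $k$ the products then fill an open set, with invertible derivative. By density again, this set contains $Sg_0^{-1}$ for some product $g_0$ whose times precede $t_1$. ∎

The Coulomb force supplies the coupling that Lemma 2 requires, and the two lemmas give classical control.

**Theorem 1.** *Let $w(t)$ be a $T$-periodic solution of (2) with $b=b_0$ that is not straight, and let $t=0$ be a noncollision time. For every $M\in Sp(4,\mathbb R)$ and $\eta>0$ there is a smooth, positive, $T$-periodic $b$ with these properties:*

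1. *It equals $b_0$ outside one window of length less than $\eta$ in each period.*
2. *The driven solution $\tilde w$ starting at $w(0)$ equals $w$ outside the windows, and their positions always differ by less than $\eta$.*
3. *The monodromy matrix of $\tilde w$ is $M$.*

*Proof.* The function $x$ has a zero $t_c\in[0,T)$, since otherwise (2) would make it strictly concave or convex. By analyticity in the regularized time, $xz\neq0$ on a short interval $J=(t_c,t_c+\tau)\subset(0,T)$. Take $\tau<\eta$ so small that $|x|<\eta/4$ there. The variational equations are

$$\ddot\xi=-(b_0+r^{-3})\xi+\frac{3x(x\xi+z\zeta)}{r^5},\qquad \ddot\zeta=-r^{-3}\zeta+\frac{3z(x\xi+z\zeta)}{r^5}. \tag{5}$$

Let $\Phi(t)$ be the linearized flow from time $0$. Put $e=(x,p_x,0,0)$ and $v=\Phi^{-1}e$. For a solution of (5) with initial value $\delta w$,

$$Q\equiv\omega(v(t),\delta w)=x\dot\xi-\dot x\xi,\qquad \dot Q=\frac{3x^2(x\xi+z\zeta)}{r^5}. \tag{6}$$

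Taking $\delta w=v(t)$ gives $\omega(\dot v,v)=3x^4/r^5\neq0$.

Suppose that the Wronskian of $v$ vanishes throughout $J$. Then the analytic curve $v$ lies in a hyperplane, so $Q\equiv0$ for some nonzero solution. By (6), that solution is a multiple of $(\xi,\zeta)=(x,-x^2/z)$. By (2) and (5), both $z$ and $x^2/z$ then solve $\ddot f=-r^{-3}f$. Their Wronskian

$$2(x/z)(z\dot x-x\dot z)$$

is therefore constant. It tends to zero as $t\downarrow t_c$. This is clear at an ordinary axis crossing. At a collision, $z\dot x-x\dot z=O(r^{1/2})$, and $x/z$ has a finite limit because a collision tangent to $z=0$ belongs to the straight orbit. Thus $z\dot x-x\dot z\equiv0$. This is impossible, since its derivative is $-b_0xz$. After shrinking $J$, Lemma 2 applies.

Suppose for the moment that the maps $\mathcal T_{e(t_j)}(k_j)$ can be applied instantaneously to the phase point. Each acts only on $(x,p_x)$ and fixes $w(t_j)$. The orbit is unchanged, and its monodromy becomes $\Phi(T)$ times the ordered product of the $\mathcal T_{v(t_j)}(k_j)$. By Lemma 2 we can make this equal to $M$, with invertible derivative in ten of the $k_j$.

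At four later times $s_i\in J$ add lenses $p_x\mapsto p_x-\kappa_ix$. At $\kappa=0$, the derivatives of the endpoint are $-x(s_i)\Phi(T)\Phi(s_i)^{-1}\partial_{p_x}$. For suitable $s_i$ they span $\mathbb R^4$. Otherwise a nonzero solution of (5) would have $\xi\equiv0$ on an interval, whereas (5) and $xz\neq0$ then force $\zeta\equiv0$.

When $\kappa=0$, the endpoint does not depend on $k$. The map from the fourteen parameters to (endpoint, linearized flow) therefore has a block triangular, invertible derivative. It takes a small closed ball diffeomorphically onto a neighborhood of $(w(0),M)$.

Now replace each instantaneous map by a pulse from Lemma 1, with $X=x$, $y=(z,p_z)$ and $k(t)=b(t)$. Then smooth $b$ with a narrow positive kernel, which changes it arbitrarily little in $L^1$. The resulting map on the ball is continuous and uniformly close to the ideal one. By Brouwer's degree it still takes the value $(w(0),M)$. Since the endpoint is exact, $\tilde w=w$ after the window. Inside the window, Lemma 1 gives $|\tilde x|<\eta/2$ and $|\tilde z-z|<\eta/4$ if the ball is small and the pulses are short. ∎

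Feedback control in the sense of [2] follows as a by-product, for all these orbits. Use only the four lenses, spread into smooth bumps of $b$. By the implicit function theorem, any point near $w(0)$ is brought onto the orbit in one period by a modulation of the order of its distance.

For control without feedback, let $M$ rotate the planes $(x,p_x)$ and $(z,p_z)$ by angles $\theta_1,\theta_2$, with $\theta_1,\theta_2,2\pi$ rationally independent. The orbit is then elliptic. By Birkhoff's normal form, for each $N$ a sufficiently small initial error $d$ stays $O(d)$ for $d^{-N}$ periods. The same field, which does not depend on $\hbar$, controls the quantum motion.

**Theorem 2.** *Let the orbit in Theorem 1 miss the nucleus, let $t=0$ be a maximum of $x$, and choose $M$ as above. Fix an integer $m$, and let $\psi(0)$ be the normalized projection onto $L=\hbar m$ of the standard coherent state centered at $w(0)$, with $y=p_y=0$. For every $N$, every $a<1/2$ and every $R>\max|\tilde p|$, the probabilities of*

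$$\big|(\rho,z)-(|\tilde x(t)|,\tilde z(t))\big|>\hbar^a\qquad\text{and of}\qquad|p|>R$$

*are $O(\hbar^N)$, uniformly for $0\le t\le\hbar^{-N}$.*

*Proof.* We adapt the quasimode construction for stable orbits [13] by working modulo the range of $L-\hbar m$. With $\tilde{\mathbf q},\tilde{\mathbf p}$ the position and momentum on the driven orbit, put

$$(\mathcal W_tf)(\mathbf r)=\hbar^{-3/4}e^{i\tilde{\mathbf p}\cdot(\mathbf r-\tilde{\mathbf q})/\hbar}f\big((\mathbf r-\tilde{\mathbf q})/\sqrt\hbar\big).$$

For a Schwartz function $f(X,Y,Z)$, any $K$ and bounded $t$, the wave packet expansion [14] states that in $L^2$

$$U(t,0)\mathcal W_0f=e^{iS(t)/\hbar}\,\mathcal W_t\sum_{j<K}\hbar^{j/2}U_j(t)f+O(\hbar^{K/2}). \tag{7}$$

Here $S$ is the action, $U_0$ is the metaplectic operator of the linearized flow, and $U_j$ is $U_0$ times a differential operator with polynomial coefficients. The expansion follows from Taylor's and Duhamel's formulas. The Coulomb singularity does not affect it, because $1/r$ is locally square integrable and the packet is $O(\hbar^\infty)$ near the nucleus.

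The variation out of the plane obeys $\ddot y=-(b+\tilde r^{-3})y$. This equation has the periodic solution $\tilde x$, with initial data $(x_0,0)$ and $x_0>0$. Its monodromy is therefore a shear $(y,p_y)\mapsto(y+cp_y,p_y)$. Up to a constant phase, which we absorb in $S$,

$$U_0(T)=e^{-i\theta_1N_X-i\theta_2N_Z}\,e^{-icP_Y^2/2},$$

where $N_X,N_Z$ are number operators and $P_Y=-i\partial_Y$.

Let $\mathcal P$ be the space of finite sums of products $h_\alpha(X,Z)g(Y)$, where $h_\alpha$, $\alpha\in\mathbb N^2$, is a Hermite function and $g$ is a Schwartz function. Every $U_j(T)$ preserves $\mathcal P$. Write $\bar f=\int f\,dY$. The factor $e^{-icP_Y^2/2}$ leaves $\bar f$ unchanged. Since $p_x(0)=0$,

$$(L-\hbar m)\mathcal W_0=\sqrt\hbar\,\mathcal W_0\,\mathcal L,\qquad \mathcal L=x_0P_Y+\sqrt\hbar\,(XP_Y-YP_X-m). \tag{8}$$

An element $f\in\mathcal P$ lies in $x_0P_Y\mathcal P$ exactly when $\bar f=0$.

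Let $\Pi_m$ project onto $L=\hbar m$, and put $\Psi[f]=\hbar^{-1/4}\Pi_m\mathcal W_0f$. Then

$$\Psi[\mathcal Lg]=0,\qquad \lim_{\hbar\to0}\|\Psi[f]\|^2=\frac{\|\bar f\|^2}{2\pi x_0}. \tag{9}$$

To obtain the limit, write $\Pi_m=(2\pi)^{-1}\int_{-\pi}^{\pi}e^{-i\vartheta(L-\hbar m)/\hbar}d\vartheta$ and set $\vartheta=\sqrt\hbar\,s/x_0$. By (8), the expectation of the integrand in $\mathcal W_0f$ tends to $\langle f,e^{-isP_Y}f\rangle$. It is bounded by $C(1+|s|)^{-2}$, because the rotation moves the center by $2x_0|\sin(\vartheta/2)|$. Dominated convergence gives (9).

Put $\mathcal U=\sum_j\hbar^{j/2}U_j(T)$. For each $\alpha$ we solve

$$\mathcal Uf_\alpha=\mu_\alpha f_\alpha+\mathcal Lg_\alpha \tag{10}$$

in formal powers of $\sqrt\hbar$, with the coefficients of $f_\alpha$ and $g_\alpha$ in $\mathcal P$. Start from $f_{\alpha,0}=h_\alpha e^{-Y^2/2}$ and $\mu_{\alpha,0}=e^{-i\alpha\cdot\theta}$. At each order, $g_{\alpha,j}$ can be found as soon as the equation holds after integration over $Y$. This is so at order zero. At order $j\geq1$ the integrated equation reads

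$$\big(e^{-i\theta_1N_X-i\theta_2N_Z}-e^{-i\alpha\cdot\theta}\big)\bar f_{\alpha,j}-\mu_{\alpha,j}\bar f_{\alpha,0}=\text{a known finite Hermite sum}.$$

It is solvable because the numbers $e^{-i\alpha\cdot\theta}$ are distinct.

Let $N'$ be arbitrary. Truncate $f_\alpha$ at a sufficiently high order and put $\psi_\alpha=\Psi[f_\alpha]$. Since $\Pi_m$ commutes with $U$, equations (7), (9) and (10) show that $\psi_\alpha$ is an eigenvector of $U(T,0)$ up to $O(\hbar^{N'})$. Its norm has a positive limit. By unitarity, the approximate eigenvalue has modulus $1+O(\hbar^{N'})$. Hence, for some real $\phi_\alpha$,

$$U(nT,0)\psi_\alpha=e^{in\phi_\alpha}\psi_\alpha+O(n\hbar^{N'}). \tag{11}$$

Now let $f$ be any series in $\sqrt\hbar$ with coefficients in $\mathcal P$. Its leading coefficient can be written as a finite sum $\sum c_\alpha f_{\alpha,0}$ plus a term $x_0P_Yg$. Subtract $\sum c_\alpha f_\alpha+\mathcal Lg$ and repeat at the next order. Up to $O(\hbar^{N'})$, this expresses $\Psi[f]$ as a finite combination of the $\psi_\alpha$ with bounded coefficients. In particular it does so for $\psi(0)$.

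Apply (11), and then (7) for the remaining fraction of a period. We get

$$\psi(t)=\hbar^{-1/4}\Pi_m\mathcal W_tf_t+O\big((1+t)\hbar^{N'}\big),$$

with $f_t$ bounded in Schwartz space. The projections onto the two events in the theorem commute with $\Pi_m$, and applied to $\mathcal W_tf_t$ they give $O(\hbar^\infty)$. Take $N'=2N$. ∎

Tracking, the second task of [2], also needs no measurement.

**Corollary.** *Let a continuous family of collision-free periodic orbits with $L=0$ be parametrized by $\epsilon\in[\epsilon_0,\epsilon_1]$, and let $\eta>0$. There is a smooth positive $b$, independent of $\hbar$, that carries the initial state of Theorem 2 from the first orbit to the last in finitely many revolutions. Each revolution stays within $\eta$ of an orbit of the family. Afterwards the estimates of Theorem 2 hold on the last orbit.*

*Proof.* Choose base points continuously, with the first and last at maxima of $x$. For each $\epsilon$ apply Theorem 1 with $M=1$. Its degree argument survives small changes of the initial and target points. Thus any point near the base point can be sent to any other nearby point in one period, with planar linearization $1$. By compactness, finitely many such steps join the two ends.

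In each step $U_0$ acts only on $Y$, so (7) preserves $\mathcal P$. To any order, the final state is a bounded multiple of $\Psi[f]$, with $f$ a series with coefficients in $\mathcal P$. The proof of Theorem 2 covers all such states. ∎

It remains to show that the condition $L=0$ and the use of modulations that are not weak are both necessary. Let $q(t)=(\rho(t),z(t))$ be a collision-free $T$-periodic orbit at $b=b_0$, with any angular momentum $\ell$ and with $\rho(0)>0$. Let its nontrivial multipliers be $\sigma^{\pm1}$, with $|\sigma|=e^{\lambda T}>1$.

Consider a normalized solution with $L=\hbar m$, where $|\hbar m-\ell|\le\eta$. We say that it is *held* on $[0,t_*]$ if, at each of these times, the probabilities of $|(\rho,z)-q(t)|>\eta$ and of $|p|>R$ are at most $|\ln\hbar|^{-3}$. This asks far less than Theorem 2 provides.

**Theorem 3.** *For every $0<\lambda'<\lambda$ there is $\eta>0$ such that the following holds for all $R$ and $b_{\max}$. Suppose that either*

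*(a) $|b-b_0|\le\eta$, or*

*(b) $\ell\neq0$ and $b\le b_{\max}$.*

*Then, for small $\hbar$, every held state satisfies $t_*\le|\ln\hbar|/\lambda'+C$. The constant $C$ is independent of the state and of $b$, both of which may depend on $\hbar$.*

*Conversely, for every $\lambda''>\lambda$, every $\eta>0$ and large $R$, the constant field $b_0$ holds some state for the time $|\ln\hbar|/\lambda''$ when $\hbar$ is small.*

*Proof.* The last two steps adapt to driven systems an idea of Dyatlov [15], who quantized the defining function of an unstable manifold to obtain spectral gaps.

We use the Weyl quantization ${\rm Op}$ on $\mathbb R^3$ and the following standard facts [16]:

- ${\rm Op}(a){\rm Op}(a')={\rm Op}(aa')+O(\hbar)$, and the commutator is $i\hbar\,{\rm Op}(\{a,a'\})+O(\hbar^2)$.
- $\|{\rm Op}(a)\|\le\sup|a|+O(\hbar^{1/2})$, and ${\rm Op}(a)\ge-O(\hbar)$ if $a\ge0$.
- Over bounded times, conjugation by $U$ transports compactly supported symbols by the classical flow, up to $O(\hbar)$ (Egorov's theorem).

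These estimates involve only a fixed number of derivatives, and we let $\nu$ exceed that number by two. We use Egorov's theorem only along trajectories that stay away from the nucleus, so spatial cutoffs remove the singularity. Its constants depend on $b$ only through $\sup b$. Write $\psi_n=\psi(nT)$ and $\mathsf U_n=U((n+1)T,nT)$.

*Step 1: localization.* Let $K_n^j$ consist of the phase points at time $nT$ with $|L-\ell|\le2\eta$ whose driven trajectories stay within $2\eta$ of $q(t)$ until time $(n+j)T\le t_*$. If $a$ has bounded derivatives and vanishes on $K_n^j$, then

$$\|{\rm Op}(a)\psi_n\|=O(|\ln\hbar|^{-3/2}), \tag{12}$$

uniformly in $n$ and $b$.

Indeed, the holding condition lets us cut $a$ off to a fixed compact set away from the nucleus. Split it into boundedly many pieces supported in small balls. A ball carrying a nonzero piece contains a point outside $K_n^j$. If $|L-\ell|>2\eta$ at that point, the piece is divisible by $L-\hbar m$ and contributes $O(\hbar)$. Otherwise there is a first time at which the trajectory of that point is at least $2\eta$ from $q(t)$. The ball has avoided the nucleus until then, and its image lies outside the tube of radius $3\eta/2$. Egorov's theorem and the holding condition give (12). Taking $a=1$ shows that $K_n^j$ is not empty.

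*Step 2: elimination of the field.* We construct charts $u\in\mathbb R^5$ at the times $nT$. Each consists of two canonical pairs of rotation-invariant functions and of $L-\ell$. On a fixed ball, the one-period maps $G_n$ will satisfy

$$\|G_n-G\|_{C^\nu}=O(\eta),\qquad |u|=O(\eta)\ \text{on }K_n^1 . \tag{13}$$

Here $G$ is the period map of the undriven orbit, and the constants are independent of $R$ and $b_{\max}$.

In case (a), use $(\rho,p_\rho,z,p_z,L)$, centered on the orbit. On a short interval after $nT$, a trajectory from $K_n^1$ has position and acceleration within $O(\eta)$ of those of $q$. The same then holds for its velocity. The estimate on $G_n$ follows from the Cartesian equations of motion.

In case (b), $\rho$ is bounded below in the tube. Choose a guiding trajectory $(\rho_g,z_g,L_g)$ from $K_n^2$. In the manner of Lewis and Riesenfeld [17], put

$$s=\rho/\rho_g-1,\qquad p_s=\rho_gp_\rho-\dot\rho_g\rho,\qquad \zeta=z-z_g,\qquad p_\zeta=p_z-\dot z_g .$$

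From $\ddot\rho=(-b+L^2\rho^{-4}-r^{-3})\rho$ we obtain

$$\begin{aligned}\dot s&=p_s/\rho_g^2,&\dot p_s&=\rho\rho_g\big(L^2\rho^{-4}-r^{-3}-L_g^2\rho_g^{-4}+r_g^{-3}\big),\\ \dot\zeta&=p_\zeta,&\dot p_\zeta&=-zr^{-3}+z_gr_g^{-3}.\end{aligned} \tag{14}$$

Neither $b$ nor the velocity of the guide appears. These equations are therefore $O(\eta)$-close in $C^\nu$ to those obtained with $q$ itself as guide.

On a trajectory from $K_n^1$, the quantities $s,\zeta,\dot p_s,\dot p_\zeta$ are $O(\eta)$ for a whole period. By the mean value theorem, so are $p_s$ and $p_\zeta$. The same argument over the next period shows that the next guide has coordinates $(s',p_s',\zeta',p_\zeta')=O(\eta)$. Passing to its chart translates $(\zeta,p_\zeta)$ by $O(\eta)$ and sends

$$1+s\mapsto\frac{1+s}{1+s'},\qquad p_s\mapsto(1+s')p_s-(1+s)p_s' .$$

This change is $O(\eta)$-close to the identity, which proves (13). The charts and their inverses have bounds depending on $b_{\max}$ but not on $n$.

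*Step 3: invariant hypersurfaces.* The matrix $A=DG(0)$ has eigenvalues $\sigma,1,1,1,\sigma^{-1}$. Choose linear coordinates $(u_+,u_0,u_-)$ in which $A={\rm diag}(\sigma,A_0,\sigma^{-1})$ and $\|A_0^{\pm1}\|^\nu<e^{\lambda T}$. Since $A$ preserves Poisson brackets, $\{u_+,u_0\}=0$. Only multiples of $L-\ell$ commute with all linear functions, so we may normalize $\{u_+,u_-\}=1$.

Cut off $G_n-A$ between the radii $d$ and $2d$. This gives global diffeomorphisms $\tilde G_n$, equal to $G_n$ for $|u|\le d$, with $\|\tilde G_n-A\|_{C^1}\le\beta=O(d+\eta/d)$. We make $\beta$ small by choosing first $d$ and then $\eta\ll d$.

The successive images of $\{u_-=0\}$ are graphs $u_-=g_n(u_+,u_0)$, as in Hadamard's graph transform. Indeed, on a graph of slope at most one, $\tilde G_n$ induces a diffeomorphism of the variables $(u_+,u_0)$. The derivative of its inverse has norm at most $\|A_0^{-1}\|+O(\beta)$. Differentiating the relation between consecutive graphs gives

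$$\|D^ig_{n+1}\|_\infty\le\big(e^{-\lambda T}\|A_0^{-1}\|^i+O(\beta)\big)\|D^ig_n\|_\infty+C_i,\qquad i\le\nu .$$

Here $C_0,C_1=O(\beta)$, and the other $C_i$ depend only on $d$ and on bounds for the lower derivatives. The factor in parentheses is less than one. Thus the $g_n$ are bounded in $C^\nu$ and are $O(\beta)$ in $C^1$.

Put $\varphi_n=u_--g_n$. The function $\varphi_{n+1}\circ\tilde G_n$ vanishes where $\varphi_n$ does. Integrating its $u_-$ derivative gives

$$\varphi_{n+1}\circ\tilde G_n=c_n\varphi_n,\qquad |c_n|\le e^{-\lambda T}+O(\beta)<e^{-\lambda'T}, \tag{15}$$

with $c_n$ bounded in $C^{\nu-1}$.

*Step 4: contraction.* Let $n_1=\lceil|\ln\hbar|/(\lambda'T)\rceil$. Suppose that $t_*\ge(n_1+j+2)T$, where $j$ will be fixed below.

Take a cutoff $0\le\chi\le1$, supported in $|u|\le d$ and equal to one for $|u|\le d/2$. Take a wider cutoff $\chi'$, equal to one on ${\rm supp}\,\chi$ and on its images under the $G_n$. Using the $n$th chart, define $\hat\chi_n={\rm Op}(\chi)$ and $\hat\varphi_n={\rm Op}(\chi'\varphi_n)$. Put

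$$\psi^\flat_0=\psi_0,\qquad \psi^\flat_{n+1}=\mathsf U_n\hat\chi_n\psi_n^\flat .$$

By (12), (13) and $\|\hat\chi_n\|\le1+O(\hbar^{1/2})$, we have $\|\psi_n^\flat-\psi_n\|=O(|\ln\hbar|^{-1/2})$ for $n\le n_1$. Egorov's theorem and (15) give

$$\hat\varphi_{n+1}\mathsf U_n\hat\chi_n=\mathsf U_n{\rm Op}(\chi c_n)\hat\varphi_n+O(\hbar).$$

Hence $\|\hat\varphi_{n+1}\psi^\flat_{n+1}\|\le e^{-\lambda'T}\|\hat\varphi_n\psi_n^\flat\|+O(\hbar)$. Iterating,

$$\|\hat\varphi_{n_1}\psi^\flat_{n_1}\|\le C_*\hbar, \tag{16}$$

with $C_*$ independent of $j$.

*Step 5: uncertainty.* Apply Step 3 to the inverse maps, starting from $\{u_+=0\}$ at time $(n_1+j)T$. This gives a function $\varphi^+=u_+-g^+(u_0,u_-)$ at time $n_1T$, with

$$\{\varphi^+,\varphi_{n_1}\}=1+O(\beta)\ge\tfrac12 .$$

By (13) and the backward version of (15), we have $|\varphi^+|\le\delta\equiv e^{-\lambda'jT}$ on $K_{n_1}^{j+1}$.

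Let $a=\chi\arctan(\varphi^+/\delta)$. On $K_{n_1}^{j+1}$,

$$\{a,\chi'\varphi_{n_1}\}=\frac{\delta\,\{\varphi^+,\varphi_{n_1}\}}{\delta^2+(\varphi^+)^2}\ge\frac1{4\delta}.$$

Composing the left side with a smooth function of one variable, we obtain a symbol that agrees with it on $K_{n_1}^{j+1}$ and is everywhere at least $1/(5\delta)$. By (12), positivity and $\psi_{n_1}^\flat=\psi_{n_1}+o(1)$,

$$\hbar^{-1}\big|\langle\psi^\flat_{n_1},[{\rm Op}(a),\hat\varphi_{n_1}]\psi^\flat_{n_1}\rangle\big|\ge\frac1{5\delta}-o(1).$$

By (16) and $|a|\le\pi/2$, the same quantity is at most $\pi C_*+o(1)$. For a large fixed $j$ and small $\hbar$ this is a contradiction. The upper bound on $t_*$ follows.

*Sharpness.* Take $b=b_0$ and a coherent state centered on the orbit. Its angular momentum has mean $\ell$ and variance $O(\hbar)$. Some sector with $\hbar m-\ell=O(\sqrt\hbar)$ therefore has weight at least a constant times $\sqrt\hbar$.

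Choose $\lambda<\lambda_1<\lambda''$ and $\lambda_1/(2\lambda'')<a<1/2$. Up to $O(\hbar^\infty)$, the normalized projection onto that sector is localized in $|u|\le\hbar^a$. Egorov's theorem holds to all orders for cutoffs on this scale and on larger ones [16]. Apply it one period at a time, in both time directions. At time $nT$ the state is localized in $|u|\le\hbar^ae^{\lambda_1|n|T}$, again up to $O(\hbar^\infty)$. This radius tends to zero for $|n|T\le|\ln\hbar|/(2\lambda'')+T$. A shift of the time origin by whole periods completes the proof. ∎

In summary, with the field strength as the only control, we have (i) assigned an arbitrary monodromy to every nonstraight periodic orbit of the DKP with $L=0$, (ii) held wave packets on the collision-free ones for longer than any power of $1/\hbar$, (iii) tracked these packets along families of orbits, and (iv) shown that weak modulations, and all bounded modulations when $L\ne0$, leave the optimal holding time at $|\ln\hbar|/\lambda$ in the limit of thin tubes.

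These are existence results for the idealized Hamiltonian (1). They do not estimate the pulse heights needed, or how small $\hbar$ must be. The quantum theorems also leave out orbits through the nucleus. Extending them to those orbits, and finding the least modulation that stabilizes a given orbit, remain open.

---

[1] H. Friedrich and D. Wintgen, Phys. Rep. **183**, 37 (1989).

[2] B. Pourbohloul and L. J. Dubé, arXiv:nlin/0008001 (2000).

[3] E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. **64**, 1196 (1990).

[4] Y.-C. Lai, M. Ding and C. Grebogi, Phys. Rev. E **47**, 86 (1993).

[5] A. Buchleitner, D. Delande and J. Zakrzewski, Phys. Rep. **368**, 409 (2002).

[6] P. Schlagheck, D. Pingel and P. Schmelcher, arXiv:physics/0307112 (2003).

[7] S. Tomsovic, J. D. Urbina and K. Richter, Phys. Rev. Lett. **130**, 020201 (2023), and arXiv:2305.14187; see also L. Beringer *et al.*, arXiv:2401.17744 and arXiv:2512.13384.

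[8] F. Delgado, B. Mielnik and M. A. Reyes, arXiv:quant-ph/9709028; B. Mielnik and A. Ramírez, arXiv:1006.1944.

[9] E. Pozzoli, arXiv:2605.23665 (2026), Sec. 4, which builds on work of K. Beauchard and E. Pozzoli.

[10] M. G. Genoni, A. Serafini, M. S. Kim and D. Burgarth, Phys. Rev. Lett. **108**, 150501 (2012).

[11] A. Lazrag, L. Rifford and R. Ruggiero, J. Mod. Dyn. **10**, 379 (2016).

[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Sec. X.12.

[13] J. V. Ralston, Commun. Math. Phys. **51**, 219 (1976).

[14] G. A. Hagedorn, Ann. Phys. **135**, 58 (1981); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[15] S. Dyatlov, Ann. Inst. Fourier **66**, 55 (2016); see also S. Nonnenmacher and M. Zworski, Invent. Math. **200**, 345 (2015).

[16] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chs. 4, 5 and 11.

[17] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).
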